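\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\Emac}{E^{\mathrm{MAC}}}
\newcommand{\unif}{\mathrm{unif}}
\allowdisplaybreaks

\begin{document}

\title{Uniform Differences: A Short Proof of Joint Expurgation for the Multiple-Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two error-exponent theorems of Haim, Kochman and Erez for the multiple-access (MAC) channel. Both follow from one bound, which asks only that each difference of two codewords be uniformly distributed. In the discrete case it is applied to a random matrix. In the Gaussian case it is applied to the multiples of one random point of a torus, so that no theory of good lattices is needed. The Gaussian theorem is obtained exactly as stated. The discrete theorem is obtained with a uniform input in the expurgated term, which is no restriction for binary and ternary alphabets. We show that without this qualification the theorem is false, already for an additive channel modulo five.
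\end{abstract}

\section{Introduction}

Random-coding exponents for the multiple-access (MAC) channel go back to Slepian and Wolf~\cite{SW} and Gallager~\cite{G85}. At low rates one would like to improve them by expurgation. The obstacle is that the users cannot discard a bad \emph{pair} of codewords without discarding every pair that contains one of the two. Nazari et al.~\cite{NAP} apply expurgation to one user.

Haim, Kochman and Erez~\cite{HKE} overcame this obstacle by making the sum of the codebooks part of one linear code or lattice. Their main result \cite[Thm.~1]{HKE} says that a discrete MAC channel inherits the random-coding and expurgated exponents of any additive channel of prime order into which it can be transformed. Their second result \cite[Thm.~2]{HKE} gives the Poltyrev exponent, at a suitable argument, for the Gaussian MAC channel.

Each of their proofs reduces the problem to an existence theorem that is quoted. The discrete one quotes the exponents of linear codes~\cite{Dob,G68,BF}. The Gaussian one quotes the existence of nested lattice chains~\cite{KP} that are good both for covering~\cite{Rog59} and for coding~\cite{Pol}. Ordentlich and Erez~\cite{OE} have a much simpler construction of nested lattices, but the properties it establishes are a small second moment and a vanishing error probability, rather than a covering radius and an exponent.

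Here both existence theorems are replaced by Proposition~\ref{prop:main}, whose proof is a few lines. The discrete proof then needs no rank condition, distance spectrum or method of types. It keeps the row splitting and the dithering of~\cite{HKE,EZ}, so the gain there is one of economy. The Gaussian proof is different from that of~\cite{HKE}: the three nested lattices give way to division with remainder, and covering gives way to Chebyshev's inequality.

The individual tools are known. The two estimates in Proposition~\ref{prop:main} are Gallager's~\cite{G68}; for their use with linear codes see~\cite{VO}. Averaging over a single generator is familiar from proofs of the Minkowski--Hlawka theorem~\cite{Rog47}, and intersecting a random translate with a ball from~\cite{Loe}. Shaping by an auxiliary index and pairwise independence is used for nested coset codes in~\cite{PP,SK}.

One point in the statement of \cite[Thm.~1]{HKE} requires correction. As printed, its expurgated exponent is maximized over the input distribution, whereas the linear-code argument gives the value at the uniform input. The abstract of the journal version~\cite{HKE17} accordingly claims the expurgated exponent when a uniform input attains it. We prove the uniform-input bound for every channel, prime and rate pair. We do not prove the printed statement in the remaining cases, because it is false in general (Proposition~\ref{prop:counter}).

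Section~\ref{sec:def} sets up the discrete problem, and Section~\ref{sec:bound} proves the common bound. Section~\ref{sec:disc} derives the main theorem. The counterexample occupies Section~\ref{sec:five}, on which nothing else depends. Sections~\ref{sec:gdef} and~\ref{sec:gauss} treat the Gaussian channel, and Section~\ref{sec:end} concludes.

\section{Discrete Case: Background and Definitions}
\label{sec:def}

\subsection{Additive-Noise Single-User Channel}

Let $p$ be prime, and consider the channel $Y=X+N$ over $\Z_p$ with noise law $Q$. Logarithms are natural. Put
\[
\beta(c)=\sum_z\sqrt{Q(z)Q(z+c)}.
\]
For an input law $P$, Gallager's functions are
\begin{align*}
E_0(\rho,P)&=-\log\sum_y\Big(\sum_xP(x)Q(y-x)^{\frac1{1+\rho}}\Big)^{1+\rho},\\
E_x(\rho,P)&=-\rho\log\sum_{x,x'}P(x)P(x')\beta(x-x')^{1/\rho}.
\end{align*}
The random-coding and expurgated exponents are
\begin{align*}
E_r(R)&=\max_{0\le\rho\le1}\max_P\,[E_0(\rho,P)-\rho R],\\
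E_{ex}(R)&=\sup_{\rho\ge1}\max_P\,[E_x(\rho,P)-\rho R].
\end{align*}
We write $E_{ex}^{\unif}(R)$ for the second expression with $P$ fixed to be uniform. No such distinction is needed for $E_r$: the function $e^{-E_0(\rho,P)}$ is convex in $P$ and invariant under shifts of $P$, so the uniform law minimizes it.

At the uniform input, $E_0$ (for $\rho\le1$) and $E_x$ (for $\rho\ge1$) are the two branches of
\begin{equation}\label{eq:E}
E(\rho)=\rho\log p-
\begin{cases}
(1+\rho)\log\sum_zQ(z)^{\frac1{1+\rho}},&\rho\le1,\\
\rho\log\sum_c\beta(c)^{1/\rho},&\rho\ge1,
\end{cases}
\end{equation}
which agree at $\rho=1$. Hence
\begin{equation}\label{eq:sup}
\max\{E_r(R),E_{ex}^{\unif}(R)\}=\sup_{\rho\ge0}\,[E(\rho)-\rho R].
\end{equation}

\subsection{MAC Channel}

Let $P_{Y|X_1,X_2}$ be a discrete memoryless MAC channel. A code of length $n$ and rates $(R_1,R_2)$ gives user $i$ at least $e^{nR_i}$ messages. The messages are independent and uniform, and the decoder errs unless it recovers both. With $\epsilon_n$ the least average error probability of such a code,
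\[
\Emac(R_1,R_2)=\limsup_{n\to\infty}-\tfrac1n\log\epsilon_n .
\]

\subsection{Feasible Additive Channels}

Choose maps $f_i:\Z_p\to\mathcal X_i$ and $g:\mathcal Y\to\Z_p$, and nonzero $k_1,k_2\in\Z_p$.\footnote{That $k_i\ne0$ is implicit in~\cite{HKE}. Otherwise the channel $Y=X_1$, on which the second user cannot communicate, would yield $N=0$.} Let $X_1',X_2'$ be independent and uniform on $\Z_p$, and feed $f_1(X_1'),f_2(X_2')$ to the MAC channel. Let $Q$ be the law of
\begin{equation}\label{eq:N}
N=g(Y)-k_1X_1'-k_2X_2'.
\end{equation}
Following~\cite{HKE}, the additive channel with this noise law is called \emph{feasible} for the MAC channel.

\section{A Bound for Uniform Differences}
\label{sec:bound}

Let $\mathbb G$ be either $\Z_p^n$ with counting measure or the torus $(\R/L\Z)^n$ with Lebesgue measure, and let $V$ be its total measure. Let the noise $\vv Z$ have density $q$ on $\mathbb G$. For $\vv c_1,\dots,\vv c_J\in\mathbb G$ define
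\begin{equation}\label{eq:eps}
\varepsilon=\Pr_{\vv Z}\{q(\vv Z+\vv c_j)\ge q(\vv Z)\text{ for some }j\}.
\end{equation}
If the $\vv c_j$ list the differences between the codewords of distinct messages, then $\varepsilon$ bounds the maximum-likelihood error probability of every message. Ties, including those caused by coinciding codewords, are counted as errors. Put $B(\vv c)=\int\sqrt{q(\vv z)q(\vv z+\vv c)}\,d\vv z$ and
\[
\Phi(\rho)=
\begin{cases}
\big(\int q^{1/(1+\rho)}\big)^{1+\rho},&0<\rho\le1,\\[2pt]
\big(\int B^{1/\rho}\big)^{\rho},&\rho>1.
\end{cases}
\]

\begin{proposition}\label{prop:main}
Fix $\rho>0$. Let each of $\vv c_1,\dots,\vv c_J$ be uniform on $\mathbb G$, with arbitrary dependence among them. Then, with probability at least $1/2$,
\begin{equation}\label{eq:main}
\varepsilon\le2^{1+\rho}(J/V)^\rho\,\Phi(\rho).
\end{equation}
\end{proposition}

\begin{IEEEproof}
Suppose $\rho\le1$, and let $s=1/(1+\rho)$. Fix $\vv z$ with $q(\vv z)>0$. Since $\vv z+\vv c_j$ is uniform, Markov's inequality shows that $q(\vv z+\vv c_j)\ge q(\vv z)$ has probability at most $V^{-1}q(\vv z)^{-s}\int q^s$. The union bound and $\min\{1,x\}\le x^\rho$ give
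\[
\E\,\varepsilon\le\Big(\frac JV\int q^s\Big)^\rho\int q^{1-s\rho}=(J/V)^\rho\,\Phi(\rho),
\]
because $1-s\rho=s$.

Suppose $\rho>1$. The $j$th event in \eqref{eq:eps} has probability at most $B(\vv c_j)$, and $x\mapsto x^{1/\rho}$ is subadditive. Therefore
\[
\E\,\varepsilon^{1/\rho}\le\sum_j\E\,B(\vv c_j)^{1/\rho}=(J/V)\,\Phi(\rho)^{1/\rho}.
\]
In either case Markov's inequality gives \eqref{eq:main}.
\end{IEEEproof}

\section{Coding for General Discrete MAC Channels}
\label{sec:disc}

\begin{theorem}\label{thm:disc}
Consider a discrete memoryless MAC channel and a feasible additive channel of prime order. For all $R_1,R_2\ge0$, with $R=R_1+R_2$,
\[
\Emac(R_1,R_2)\ge\max\{E_r(R),E_{ex}^{\unif}(R)\}.
\]
\end{theorem}

\begin{IEEEproof}
Fix $\rho>0$, let $\ell_i=\lceil nR_i/\log p\rceil$, and take $q=Q^n$ on $\Z_p^n$. Both $q$ and $B$ factor over the coordinates, so \eqref{eq:E} gives $\Phi(\rho)=p^{n\rho}e^{-nE(\rho)}$.

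Draw an $(\ell_1+\ell_2)\times n$ matrix $G$ uniformly over $\Z_p$. As $p$ is prime, $\vv vG$ is uniform for each $\vv v\ne0$. There are $J\le p^2e^{nR}$ such vectors $\vv v$. By Proposition~\ref{prop:main} we can fix $G$ so that the differences $\vv vG$ have
\begin{equation}\label{eq:disc}
\varepsilon\le2^{1+\rho}p^{2\rho}e^{-n[E(\rho)-\rho R]}.
\end{equation}

Let $G_1$ consist of the first $\ell_1$ rows of $G$ and $G_2$ of the rest. Draw independent uniform dithers $\vv U_1,\vv U_2\in\Z_p^n$. To send $\vv u_i\in\Z_p^{\ell_i}$, user $i$ applies $f_i$ letter by letter to
\[
\vv X_i'=k_i^{-1}(\vv u_iG_i+\vv U_i).
\]
Whatever the messages, $\vv X_1'$ and $\vv X_2'$ are independent and uniform. The channel is memoryless, so the vector $\vv N$ defined letter by letter by \eqref{eq:N} has law $q$. The receiver forms
\[
g(\vv Y)-\vv U_1-\vv U_2=(\vv u_1,\vv u_2)G+\vv N
\]
and decodes $(\vv u_1,\vv u_2)$ by maximum likelihood for the noise law $q$. Its error probability, averaged over the messages and dithers, is at most $\varepsilon$. Some fixed pair of dithers does at least as well, whence $\epsilon_n\le\varepsilon$. Now \eqref{eq:disc} and \eqref{eq:sup} prove the theorem, the case $\rho=0$ being trivial.
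\end{IEEEproof}

\emph{Remarks:}
\begin{itemize}
\item The bound equals $\max\{E_r(R),E_{ex}(R)\}$, as printed in~\cite{HKE}, whenever $E_{ex}(R)\le E_r(R)$ or the uniform input attains $E_{ex}(R)$.
\item The latter always holds for $p=2$ and $p=3$. Indeed, $\beta(c)=\beta(-c)$, so $\beta^{1/\rho}$ takes a single value $b\le1$ away from zero. The sum in $E_x$ is then $b+(1-b)\sum_xP(x)^2$, which is least for uniform $P$.
\item For any $p$, the uniform input is optimal at those $\rho$ for which the matrix $[\beta(x-x')^{1/\rho}]$ is positive semidefinite, by convexity and shift invariance (cf.~\cite{Jel,DP}).
\end{itemize}

\section{Quinary Case: A Counterexample}
\label{sec:five}

A non-uniform input can be better at low rates, as is known for typewriter channels~\cite{DP}. We perturb such a channel and show that two separate users cannot obtain the full benefit. The method is the Plotkin-type averaging used at zero rate in~\cite{SGB}, applied to three kinds of error.

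Consider $Y=X_1+X_2+N$ over $\Z_5$, with
\[
Q(0)=Q(\pm1)=\eta,\qquad Q(\pm2)=(1-3\eta)/2.
\]
The additive channel with noise $Q$ is feasible: take identity maps and $k_1=k_2=1$. Let $d=-\log\beta$, an even function with $d(0)=0$. As $\eta\to0$, we have $d(1)\to\log2$ and $d(2)\to\infty$. Fix $\eta>0$ such that $d(2)>4d(1)>0$.

\begin{proposition}\label{prop:counter}
For this channel and all sufficiently small $R_1,R_2>0$,
\[
\Emac(R_1,R_2)<E_{ex}(R_1+R_2).
\]
\end{proposition}

\begin{IEEEproof}
Let $F(P)=\E\,d(X-X')$ for independent $X,X'\sim P$, and let $F^*=\max_PF(P)$. Since $E_x(\rho,P)\to F(P)$ as $\rho\to\infty$, we have $\liminf_{R\to0}E_{ex}(R)\ge F^*$. It suffices to bound $\Emac$ at all positive rates by a constant below $F^*$.

\emph{Step 1: $P_1$, $P_2$ and $P_1*P_2$ cannot all maximize $F$.}
The law $(\frac14,\frac12,\frac14)$ on $(0,2,4)$ has $F=d(2)/2+d(1)/8$. A law on at most two points has $F\le d(2)/2$, and the uniform law has $F=\frac25(d(1)+d(2))<d(2)/2$. So no such law is a maximizer.

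Let $P_1,P_2$ be maximizers, let $X_i,X_i'\sim P_i$ be independent, and put $h(x)=\E\,d(x-X_1')$. Moving $P_1$ towards the point mass at $x$ cannot increase $F$, so $h(x)\le F^*$ for every $x$. The mean of $h$ over $\Z_5$ is the value of $F$ at the uniform law, so the inequality is strict somewhere. As $P_2$ charges at least three of the five points, $X_2-X_2'$ has full support. Hence
\[
F(P_1*P_2)=\E\,h(X_1+X_2-X_2')<F^*.
\]
By compactness,
\[
F_0:=\max_{P_1,P_2}\tfrac13[F(P_1)+F(P_2)+F(P_1*P_2)]<F^*.
\]
Fix $F_1\in(F_0,F^*)$.

\emph{Step 2: every code has many close pairs.}
Take a code with $R_1,R_2>0$, and let $P_{it}$ be the law of the $t$th letter sent by user $i$. Let $m$ be a uniform message pair. Obtain $m'$ from it by redrawing the first message, the second, or both. In each case $m'$ is uniform and $\Pr\{m=m'\}\to0$. Let $\vv s,\vv s'$ be the corresponding sums of codewords, and put $D=\sum_td(s_t-s_t')$. In the three cases, $\E D$ equals
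\[
\sum_tF(P_{1t}),\qquad\sum_tF(P_{2t}),\qquad\sum_tF(P_{1t}*P_{2t}).
\]
Choose a case with $\E D\le nF_0$. Then with probability at least $1-F_0/F_1-o(1)$ we have $m\ne m'$ and $D\le nF_1$.

\emph{Step 3: close pairs cause errors.}
For $m\ne m'$, let $W,W'$ be the output laws and $e(m),e(m')$ the conditional error probabilities. Then
\[
e(m)+e(m')\ge\sum_{\vv y}\min\{W(\vv y),W'(\vv y)\}=e^{-D}\,\tilde\E\,e^{-|\Lambda|/2}.
\]
Here $\Lambda=\log(W/W')$, and $\tilde\E$ refers to the product law proportional to $\sqrt{WW'}$. Under that law $\Lambda$ is a sum of $n$ independent, uniformly bounded terms. Each has mean zero, because $Q$ is even and so $y\mapsto s_t+s_t'-y$ exchanges the two letter laws. Thus $\tilde\E|\Lambda|=O(\sqrt n)$, and Jensen's inequality bounds the right side below by $e^{-D-O(\sqrt n)}$.

Averaging over $(m,m')$ gives $\epsilon_n\ge e^{-nF_1-O(\sqrt n)}$. Therefore $\Emac(R_1,R_2)\le F_1<F^*$.
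\end{IEEEproof}

\section{Gaussian Channels: Preliminaries}
\label{sec:gdef}

Now let $Y=X_1+X_2+Z$ with $Z\sim\mathcal N(0,\sigma^2)$. Every codeword of user $i$ must lie in the ball $\mathcal B_i\subset\R^n$ of radius $\sqrt{nP_i}$ about the origin. Put $A_i=P_i/\sigma^2$, and define $\Emac$ as before. By Stirling's formula, the volume of $\mathcal B_i$ is
\begin{equation}\label{eq:vol}
v_i=(2\pi eP_i)^{n/2}e^{o(n)}.
\end{equation}
The Poltyrev exponent is the function
\[
E_P(\mu)=
\begin{cases}
0,&\mu\le1,\\
\frac12(\mu-1-\log\mu),&1<\mu\le2,\\
\frac12\log(e\mu/4),&2\le\mu\le4,\\
\mu/8,&\mu\ge4.
\end{cases}
\]

\section{Coding for Gaussian MAC Channels: A~Single Generator}
\label{sec:gauss}

\begin{theorem}\label{thm:gauss}
For the Gaussian MAC channel, $\Emac(R_1,R_2)\ge E_P(\mu)$, where
\[
\mu=\min\{A_1e^{-2(R_1+R_2)},\ A_2e^{-2R_2}\}.
\]
\end{theorem}

Both users will send translated multiples of one point $\vv a$ of a torus, and the receiver will decode the sum of the two multipliers. The remainder of that sum modulo $M$ carries the second message, and the quotient then reveals the first. In the proof we assume $\mu>1$ and fix $\rho>0$.

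\subsection{Codebooks Construction}

Take $L>2\max_i\sqrt{nP_i}$. Each ball then embeds in $\mathbb G=(\R/L\Z)^n$, and we identify it with its image. Let $q$ be the density of the noise reduced modulo $L$. Set $V=L^n$ and
\begin{gather*}
M_i=\lceil e^{nR_i}\rceil,\qquad M=2M_2,\\
K=\big\lceil V\max\{8/v_2,\ M_1/v_1\}\big\rceil .
\end{gather*}

Draw $\vv a$ and $\vv U_2$ independently and uniformly from $\mathbb G$. For each integer $j\ne0$, the point $j\vv a$ is uniform. The points $j\vv a+\vv U_2$, $j\in\Z$, are uniform and pairwise independent: each is independent of $\vv a$, and the difference of any two is a nonzero multiple of $\vv a$.

Call $r\in\{0,\dots,M-1\}$ \emph{usable} if
\begin{equation}\label{eq:x2}
(r+Ml)\vv a+\vv U_2\in\mathcal B_2
\end{equation}
for some $l\in\{0,\dots,K-1\}$. The number of such $l$ has mean $Kv_2/V\ge8$ and variance at most its mean. By Chebyshev's inequality, $r$ is unusable with probability at most $1/8$. By Markov's inequality, at least $M_2$ of the $2M_2$ values of $r$ are usable with probability at least $3/4$.

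The differences $j\vv a$, $0<|j|<2KM$, satisfy \eqref{eq:main} with probability at least $1/2$. Fix $\vv a$ and $\vv U_2$ for which both events occur. The messages of the second user are $M_2$ usable values of $r$. For each we fix one $l=l(r)$ and transmit the point \eqref{eq:x2}.

For a uniform $\vv U_1\in\mathbb G$, the mean number of $l'\in\{0,\dots,K-1\}$ with
\begin{equation}\label{eq:x1}
Ml'\vv a+\vv U_1\in\mathcal B_1
\end{equation}
is $Kv_1/V\ge M_1$. Fix $\vv U_1$ with at least $M_1$ such indices. These are the messages of the first user, who transmits the point \eqref{eq:x1}. All codewords meet the power constraints.

\subsection{Error Probability Analysis}

Modulo $L$, the receiver has
\[
\vv Y-\vv U_1-\vv U_2=j\vv a+\vv Z,\qquad j=r+M(l(r)+l'),
\]
with $0\le j<2KM$. The integer $j$ determines $r=j\bmod M$, then $l(r)$, and then $l'$. Maximum-likelihood decoding of $j$ over this range therefore recovers both messages, except with the probability $\varepsilon$ bounded in \eqref{eq:main}. It remains to evaluate that bound.

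We have $J\le4KM$, so \eqref{eq:vol} gives
\begin{align}
J/V&\le16\max\{8M_2/v_2,\ M_1M_2/v_1\}\nonumber\\
&=(2\pi e\sigma^2\mu)^{-n/2}e^{o(n)}.\label{eq:dens}
\end{align}

For $f\ge0$ on $\R^n$, write $\bar f(\vv z)=\sum_{\vv k\in\Z^n}f(\vv z+L\vv k)$. Subadditivity gives $\int_{\mathbb G}\bar f^{\,s}\le\int_{\R^n}f^s$ for $0<s\le1$. Now $q=\bar\varphi$, where $\varphi$ is the $\mathcal N(0,\sigma^2I)$ density. Subadditivity of the square root also gives $B\le\bar b$, where
\[
b(\vv c)=\int_{\R^n}\sqrt{\varphi(\vv z)\varphi(\vv z+\vv c)}\,d\vv z=e^{-\|\vv c\|^2/(8\sigma^2)}.
\]
The integrals in $\Phi$ are thus bounded by Gaussian integrals:
\[
\Phi(\rho)\le
\begin{cases}
(2\pi\sigma^2)^{n\rho/2}(1+\rho)^{n(1+\rho)/2},&\rho\le1,\\
(8\pi\sigma^2\rho)^{n\rho/2},&\rho>1.
\end{cases}
\]
Together with \eqref{eq:main} and \eqref{eq:dens}, this yields
\[
\Emac\ge
\begin{cases}
\frac\rho2\log(e\mu)-\frac{1+\rho}2\log(1+\rho),&\rho\le1,\\[2pt]
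\frac\rho2\log\frac{e\mu}{4\rho},&\rho>1.
\end{cases}
\]
Take $\rho=\mu-1$ for $\mu\le2$, $\rho=1$ for $2\le\mu\le4$, and $\rho=\mu/4$ for $\mu>4$. The right side is $E_P(\mu)$ in each case, and Theorem~\ref{thm:gauss} is proved.

\section{Discussion and Conclusion}
\label{sec:end}

In both settings, structure serves one purpose. It makes the number of \emph{differences} between sums of codewords comparable to the size of the code being decoded, rather than to its square. One application of Markov's inequality then takes care of every message pair at once, and no pair has to be discarded. A vector space has this property, and so does an interval of integers.

The argument uses uniformity of the differences, which is why it yields the uniform-input expurgated exponent. Proposition~\ref{prop:counter} shows that no other code construction can reach the optimized exponent in general. It leaves open how much of the gap between the two can be recovered.

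\end{document}
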